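\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}

\title{Cyclic minors that keep almost all of the minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2025, Dvo\v{r}\'ak, Martins, Thomass\'e and Trotignon proved that every graph of minimum degree $k$ has a cyclic minor of minimum degree about $k/2$, and one of average degree about $2k/3$. We raise both constants to the optimal value~$1$: for large $k$, there is always a cyclic minor of minimum degree at least $k-k^{1-c}$, where $c>0$ is an absolute constant. We also show that the value $k$ cannot be guaranteed for any $k\ge5$, even for the average degree, and that minimum degree $k-1$ can be guaranteed in bipartite graphs.
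\end{abstract}

\section{Introduction}

A lower bound on the degrees of a graph forces cycles with a rich structure. For instance, a graph of minimum degree $k\ge2$ contains:
\begin{itemize}
\item a cycle of length at least $k+1$~\cite{Dirac};
\item a cycle $C$ with $k+1$ vertices that have at least $k$ neighbors on $C$ each~\cite{GKR};
\item when $k$ exceeds an absolute constant, a cycle whose number of chords is linear in its length up to a polylogarithmic factor~\cite{DG}.
\end{itemize}
In each case, many vertices of the cycle may be incident with no chord. We ask how much of the minimum degree can be recovered by contracting edges of a well-chosen cycle.

\subsection*{Dense cyclic minors}

Partition a cycle of a graph $G$ into at least three paths, called \emph{arcs}. The corresponding \emph{cyclic minor} of $G$ has the arcs as vertices, two arcs being adjacent when an edge of $G$ joins them. This notion was introduced by Dvo\v{r}\'ak, Martins, Thomass\'e and Trotignon~\cite{DMTT}. Their main theorem states that the cycle in the second item above can be chosen so that it yields a cyclic minor of minimum degree at least $\lceil (k+2)/2\rceil$, and one of average degree at least $\frac23(k+1)$. The later paper~\cite{DG} addresses a question of~\cite{DMTT} on the number of chords, and we know of no improvement of these two bounds. We prove the following.

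\begin{theo}\label{th:main}
For all sufficiently large $k$, every graph of minimum degree at least $k$ has a cyclic minor of minimum degree at least $k-k^{1-c}$, where $c=10^{-6}$.
\end{theo}

The graph $K_{k+1}$ shows that this is asymptotically optimal, for the minimum degree and for the average degree. We do not optimize $c$, and we do not claim that our cycle also has the property from~\cite{GKR}. One might hope to remove the error term altogether, but this is not possible.

\begin{theo}\label{th:exact}
For every $k\ge5$, there is a graph of minimum degree $k$ all of whose cyclic minors have average degree less than $k$. For every $k\ge3$, every bipartite graph of minimum degree at least $k$ has a cyclic minor of minimum degree at least $k-1$.
\end{theo}

Whether $k-1$ can be reached in all graphs remains open.

\subsection*{Rotations and Euler tours}

The proof in~\cite{DMTT} uses the path rotations of P\'osa~\cite{Posa} and Thomason~\cite{Thomason}. They produce \emph{active} vertices, whose neighbors all lie on the cycle. The other vertices are then contracted into active ones, which may identify the neighbors of an active vertex in pairs. This is where the factor $2$ is lost.

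To avoid the loss, we set aside a sparse set of vertices and use them to absorb the contractions. This requires much more control over the cycle. We first show that in a counterexample, every subgraph with degrees close to $k$ contains a small highly connected subgraph. We then cover almost all of each relevant neighborhood by paths ending in such subgraphs, and concatenate the paths along an Euler tour. Rotations are used only to move between parts of the graph that are poorly connected to each other. The sources of the individual techniques are given where they are used.

\subsection*{Outline of the paper}

Section~\ref{sec:rot} contains the deterministic tools and the proof of Theorem~\ref{th:exact}. In Section~\ref{sec:small} we find the small highly connected subgraphs. Section~\ref{sec:main} proves Theorem~\ref{th:main} by a sequence of lemmas ending with Lemma~\ref{l:arcs}. Section~\ref{sec:open} lists open questions.

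\subsection*{Definitions and notations}

We write $|H|$ for the number of vertices of a graph $H$, and $e(S,\bar S)$ for the number of its edges with exactly one end in $S$. Disjoint subgraphs are vertex-disjoint. A one-vertex path has two equal ends, and both are counted when we count ends. Logarithms are natural. In Sections~\ref{sec:small} and~\ref{sec:main}, $k$ is sufficiently large and we omit floors and ceilings. We use the inequalities of Chernoff, Hoeffding and Janson and the symmetric local lemma as in~\cite{AS}. We also use that every network flow can be made integral by rounding its value on each arc up or down.

\section{Rotations and spanning trees}\label{sec:rot}

Our first lemma adapts the active vertices of~\cite{DMTT} to whole classes of vertices. Consider a bipartite graph with sides $X$ and $W$, where $W$ is partitioned into classes. A \emph{cherry} is a path $pxq$ with $x\in X$. An \emph{arrangement} of a set of disjoint cherries is a way to direct them and list them cyclically as $p_1x_1q_1,\dots,p_mx_mq_m$, so that $q_j$ and $p_{j+1}$ lie in the same class $K_j$ for all $j$ modulo $m$. Suppose that some of the classes $K_j$ are declared \emph{active}. Cut the cyclic sequence $x_1,\dots,x_m$ after $x_j$ whenever $K_j$ is active. The resulting intervals are the \emph{runs}.

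\begin{lemma}\label{l:rot}
Suppose that there are $\nu\ge1$ classes and that $|X|\le t\nu$ for an integer $t\ge1$. Then one of the following holds.
\begin{itemize}
\item[(a)] In some class, at most $3t$ vertices have a neighbor in $X$.
\item[(b)] Some nonempty set $\mathcal Q$ of disjoint cherries has an arrangement and has at most $2t$ ends in each class. Moreover, for every arrangement of $\mathcal Q$ there is a nonempty set of active classes with the following property. In each active class, all but at most $3t$ vertices have all their neighbors in $\{x_1,\dots,x_m\}$, and at most one in each run.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that (a) fails. Form a network with arcs of capacity $t$ from a source to the classes, of capacity $1$ from each class to its vertices, of infinite capacity from these to their neighbors, and of capacity $1$ from $X$ to a sink. Since $|X|\le t\nu$, some minimum cut has a class on the source side. Keep only the classes on that side, their vertices on that side, and the vertices of $X$ on that side. A maximum integral flow saturates the arcs leaving the source side and vanishes on those entering it. So each kept class loses at most $t$ vertices, and its kept vertices keep all their neighbors. Also, the flow matches each kept $x\in X$ to a kept neighbor $\mu(x)$, with at most $t$ matched vertices in each class. From now on we work in the kept graph. In each of its classes, more than $2t$ vertices have a neighbor.

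A \emph{string} is a sequence $x_1q_1,\ p_2x_2q_2,\dots,p_mx_mq_m$ of disjoint paths with $x_j\in X$ such that, if $K_j$ is the class of $q_j$:
\begin{itemize}
\item $p_{j+1}\in K_j$ for all $j<m$;
\item each class $K$ occurs in $K_1,\dots,K_m$ exactly $|\{j:\mu(x_j)\in K\}|$ times;
\item if $x$ is off the string, then so is $\mu(x)$.
\end{itemize}
Each edge $x\mu(x)$ is a string. A vertex of the last class $K_m$ is \emph{free} if it is off the string and is not $\mu(x)$ for an $x$ off the string. At most $2t$ vertices of $K_m$ are not free. We consider only strings with $m$ maximum. Then every neighbor $x$ of a free vertex $u$ is on the string, since otherwise we could append $ux\mu(x)$.

Choose such a string and a free vertex $u_0$ adjacent to some $x_i$, with $i$ minimum over all choices. Let $\mathcal Q$ consist of $u_0x_iq_i$ and the cherries $p_jx_jq_j$ with $j>i$. It has an arrangement and at most $2t$ ends in each class. Now take any arrangement of $\mathcal Q$. Read it starting from $u_0x_iq_i$ in this direction, drop $u_0$, and use it to replace the part of the string that begins at $x_i$. This yields a longest string $\Sigma$, since a class occurs in any arrangement half as often as it contains an end of a cherry.

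In any longest string, if a free vertex $u$ is adjacent to $x_j$, then $j\ge i$ and we may \emph{rotate} to the string
\[
x_1q_1,\ \dots,\ p_jx_ju,\ q_mx_mp_m,\ \dots,\ q_{j+1}x_{j+1}p_{j+1},
\]
whose last class is $K_j$. Declare active the last classes of all strings obtained from $\Sigma$ by zero or more rotations. The runs are intervals of $\Sigma$. A rotation separates two consecutive vertices of $X$ only if the class between them is active. So each run remains an interval, with the same inactive classes inside it, in all these strings.

Let $K$ be active, and take one of these strings with last class $K$. Each neighbor of a free vertex is in position at least $i$ and is followed by an active class. It is therefore the last member of its run in this string. This proves (b).
\end{proof}

\begin{cor}\label{c:bip}
Let $X$ and $Y\neq\emptyset$ be disjoint sets of vertices of $G$ with $|X|\le|Y|$. If every vertex of $Y$ has at least $d\ge3$ neighbors in $X$, then $G$ has a cyclic minor of minimum degree at least $d-1$.
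\end{cor}

\begin{proof}
Replace each $y\in Y$ by a class of four twins and apply Lemma~\ref{l:rot} with $t=1$. Outcome~(a) is impossible, and an arrangement from (b) gives a cycle $x_1y_1\dots x_my_mx_1$ of $G$. Cut it after each $y_j$ whose class is active. Each arc contains exactly one run, so the last vertex of each arc has neighbors in at least $d$ arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
The bipartite statement follows from Corollary~\ref{c:bip}. For the other one, we glue two almost complete graphs at a vertex, in the spirit of the examples of Fijav\v{z} and Wood~\cite{FW}. Let $H$ have $k+2$ vertices, and let its complement be the disjoint union of a star with center $v$ and of single edges. The star has two edges if $k$ is odd and three if $k$ is even. Then $v$ has degree $k-1$ or $k-2$, and all other vertices have degree $k$. Two copies of $H$ identified at $v$ form a graph of minimum degree $k$, each cycle of which lies in one copy.

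As $H$ has average degree less than $k$, a cyclic minor of average degree at least $k$ would be a $K_{k+1}$ obtained from $H$ by deleting a vertex or contracting an edge. But the complement of $H$ has at least three components, so some nonadjacent pair is untouched by this operation.
\end{proof}

The next lemma will provide the classes. It is close to the theorem of Aharoni and Berger~\cite{AB} on the intersection of a matroid and a complex. We prove it by the alternating tree method of Haxell~\cite{Haxell}.

\begin{lemma}\label{l:pack}
Suppose that each edge of a nonempty loopless multigraph uses a nonempty set of at most $r$ \emph{resources}. Then there are a partition of the vertices into some number $\nu$ of classes, a set $\mathcal X$ of at most $4r\nu$ resources, and two edge-disjoint spanning trees of each class, such that:
\begin{itemize}
\item every edge between two classes uses a resource of $\mathcal X$;
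\item the edges of all the trees use pairwise disjoint sets of resources, and none from $\mathcal X$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in the matroid whose independent sets are the unions of two forests. Two edges \emph{conflict} if they share a resource. Consider sequences $(I;e_1,\dots,e_j)$, where $I=I_0$ is a largest independent set without conflicts and for each $i$:
\begin{itemize}
\item $e_i$ is not spanned by $I_{i-1}$, and shares no resource with $e_1,\dots,e_{i-1}$ or with $I\setminus I_{i-1}$;
\item $B_i$ is the set of edges of $I_{i-1}$ in conflict with $e_i$, and $I_i=I_{i-1}\setminus B_i$.
\end{itemize}
Choose one with $(|B_1|,\dots,|B_j|,\infty)$ lexicographically minimum. In particular it cannot be extended.

Suppose that $B_l=\emptyset$ for some $l$. Then $e_l$ shares no resource with $I$, so $I$ spans it. Let $i$ be minimum such that $I_i$ does not span $e_l$, so $1\le i<l$. The circuit of $I_{i-1}+e_l$ contains some $b\in B_i$. Replacing $b$ by $e_l$ preserves the spans of $I_0,\dots,I_{i-1}$. Hence $(I-b+e_l;e_1,\dots,e_i)$ is a valid sequence with sets $B_1,\dots,B_{i-1},B_i-b$, a contradiction. So all $B_i$ are nonempty, and $j\le|I\setminus I_j|$.

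Call a nonempty vertex set $S$ \emph{tight} if it contains $2(|S|-1)$ edges of $I_j$. These edges then form two spanning trees of $S$. Singletons are tight, and so is the union of two intersecting tight sets. Take the maximal tight sets as classes, and let $F$ be the set of edges of $I_j$ inside classes. If there are $n$ vertices, then $|I\setminus F|\le2(n-1)-2(n-\nu)<2\nu$. Let $\mathcal X$ be the set of resources used by $I\setminus F$ and by $e_1,\dots,e_j$. Then $|\mathcal X|\le4r\nu$ and $F$ avoids $\mathcal X$.

An edge avoiding $\mathcal X$ is spanned by $I_j$, as the sequence cannot be extended. So it belongs to $F$ or, by Nash-Williams' arboricity theorem, both its ends lie in a tight set.
\end{proof}

As in Jaeger's argument~\cite{Jaeger}, one tree will give connectivity and the other will correct parities. A \emph{cover} of a tree is a set of disjoint paths, each joining two distinct leaves, that contain all vertices of degree at least~$3$.

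\begin{lemma}\label{l:cover}
Let $a$ and $b$ be distinct leaves of a tree. Some cover contains the path from $a$ to $b$. Moreover, there are two covers whose sets of ends have symmetric difference $\{a,b\}$.
\end{lemma}

\begin{proof}
Suppress the vertices of degree $2$. A cover is then a set of edges meeting each non-leaf exactly twice. Take a set of edges of the $a$--$b$ path that meets each of its inner vertices. It extends greedily to a cover, working away from the path. Taking all edges of the path gives the first claim. Taking its odd edges or its even edges, with the same extension, gives the second.
\end{proof}

\section{Small dense subgraphs}\label{sec:small}

We use the following results.
\begin{itemize}
\item (P\'osa~\cite{Posa}) Every graph has a path $P$ and a nonempty vertex set $S_0$ such that $S_0\cup N(S_0)$ is contained in $V(P)$ and has size at most $3|S_0|$.
\item (Mader~\cite{Mader}) A graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph.
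\item (Alon, Seymour and Thomas~\cite{AST}) An $n$-vertex graph with no $K_h$ minor has a separation $(V_1,V_2)$ of order at most $h^{3/2}\sqrt n$ with $|V_1\setminus V_2|,|V_2\setminus V_1|\le2n/3$.
\item (Robertson and Seymour~\cite[(5.4)]{RS}) Let $Z$ be a set of $2m$ vertices of a graph with a $K_h$ minor, where $h\ge3m$. Suppose that no separation $(V_1,V_2)$ of order less than $2m$ has $Z\subseteq V_1$ and a branch set inside $V_2\setminus V_1$. Then for every pairing of $Z$, there are $m$ disjoint paths joining the pairs.
\item (Sinclair and Jerrum~\cite{SJ}) In a lazy reversible Markov chain with stationary distribution $\pi$ and conductance $\Phi$, the probability $P^j(x,y)$ of going from $x$ to $y$ in $j$ steps satisfies $|P^j(x,y)/\pi(y)-1|\le(1-\Phi^2/2)^j/\min\pi$.
\end{itemize}
We also need a simple form of the expanders of Koml\'os and Szemer\'edi~\cite{KS}.

\begin{lemma}\label{l:exp}
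A graph of average degree at least $d>0$ has a subgraph $H$ of minimum degree at least $d/4$ in which $e(S,\bar S)\ge d|S|/(24\log^2(3|S|))$ whenever $1\le|S|\le|H|/2$.
\end{lemma}

\begin{proof}
The function $\psi(x)=1+1/\log(3x)$ is decreasing on $[1,\infty)$, with values in $(1,2)$. Choose $H$, of average degree $d'$, so that $d'\psi(|H|)$ is maximum. Then $d'\ge d/2$, and every nonempty $S\subseteq V(H)$ spans at most $\frac12d'|S|\psi(|H|)/\psi(|S|)\le\frac12d'|S|$ edges. Applied to $V(H)\setminus\{v\}$, this shows that $v$ has degree at least $d'/2$. Applied to $S$ and $\bar S$, it gives
\[
e(S,\bar S)\ge\frac{d'|S|}2\Bigl(1-\frac{\psi(2|S|)}{\psi(|S|)}\Bigr)\ge\frac{d'|S|}{12\log^2(3|S|)}.\qedhere
\]
\end{proof}

In the rest of this section, $\log^3k\le\alpha\le k^{1/100}$, and $J$ is a graph with maximum degree at most $\alpha k$, average degree at least $k/\alpha$, and no cyclic minor isomorphic to $K_{k+1}$. The next proof routes a cycle through a clique minor of an expander. Ai, Gutin and Hao~\cite{AGH} use the same combination of tools to find nested cycles.

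\begin{lemma}\label{l:poly}
$J$ has a subgraph with at most $k^{10}$ vertices and average degree at least $k/(24\alpha)$.
\end{lemma}

\begin{proof}
Suppose not. Take $H$ from Lemma~\ref{l:exp} with $d=k/\alpha$, and let $n=|H|>k^{10}$. P\'osa's lemma gives a path $P$ of $H$ and a set $S\subseteq V(P)$ spanning at least $k|S|/(24\alpha)$ edges, so $|S|>k^{10}$. Split $S$, in the order of $P$, into blocks of between $k^5$ and $2k^5$ vertices. Fewer than $k|S|/(48\alpha)$ edges lie inside blocks. At most $(|S|/k^5)\cdot3k^3\cdot\alpha k$ edges between blocks have their ends within distance $3k^3$ on $P$. So more than $k^{10}$ edges have their ends farther apart than this.

Greedily choose $\binom{k+1}2$ of these edges whose $m=k(k+1)$ ends are at distance more than $3k^3$ on $P$ from each other and from the ends of $P$. This is possible since each choice excludes $O(\alpha k^4)$ edges. Let $W$ be the set of the $m$ ends, and $Z$ the set of their $2m$ neighbors along $P$. The vertices of $Z$ lie on $2m$ disjoint subpaths of $P-W$ with $k^3$ vertices each.

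The graph $H-W$ has a $K_h$ minor with $h=2k^3$. Otherwise, the separator theorem gives a set of between $n/4$ and $n/2$ vertices that is left by at most $3k^{4.5}\sqrt n\cdot\alpha k$ edges of $H$. As $n>k^{10}$, this contradicts Lemma~\ref{l:exp}.

Suppose that a separation $(V_1,V_2)$ of $H-W$ of order less than $2m$ has $Z\subseteq V_1$ and a branch set inside $V_2\setminus V_1$. One of the $2m$ subpaths lies in $V_1\setminus V_2$, and all branch sets meet $V_2$. So both $V_1\setminus V_2$ and $V_2\setminus V_1$ have at least $k^3$ vertices. At most $3m\alpha k$ edges of $H$ leave the smaller one, which again contradicts Lemma~\ref{l:exp}.

Hence every pairing of $Z$ can be linked in $H-W$, and a cycle of $H$ visits $W$ in any prescribed order. Index the chosen edges by the pairs $\{i,j\}\subseteq\{1,\dots,k+1\}$, and label the ends of each by $i$ and $j$. A cycle visiting $W$ in order of labels yields $K_{k+1}$ as a cyclic minor, a contradiction.
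\end{proof}

We now route by random walks, following Broder, Frieze and Upfal~\cite{BFU}. Random walks were used to find minors in~\cite{KN} and chords in~\cite{DMMS}.

\begin{lemma}\label{l:spot}
$J$ has a $(k/\alpha^2)$-connected subgraph with at most $\alpha^{60}k$ vertices.
\end{lemma}

\begin{proof}
Lemmas~\ref{l:poly} and~\ref{l:exp} give a subgraph $H$ with $n\le k^{10}$ vertices, minimum degree $\delta\ge k/(96\alpha)$, and $e(S,\bar S)\ge k|S|/\alpha^2$ for $|S|\le n/2$. If $n\le\alpha^{60}k$, we apply Mader's theorem. Suppose that $n>\alpha^{60}k$.

The lazy random walk on $H$ has conductance at least $1/(2\alpha^3)$, and $\max\pi\le\alpha^3\min\pi$. So with $\tau=\alpha^7$,
\begin{equation}\label{eq:mix}
\tfrac12\pi(y)\le P^j(x,y)\le\tfrac32\pi(y)\qquad\text{for all }x,y\text{ and all }j\ge\tau.
\end{equation}
Let $h_v(x)$ be the probability that a walk of length $\tau$ from $x$ visits $N(v)$. By stationarity, $\sum_x\pi(x)h_v(x)\le(\tau+1)\pi(N(v))$, so $\sum_xh_v(x)\le2\alpha^{11}k$.

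Make each vertex a \emph{terminal} independently with probability $\alpha^{-27}$, and give each terminal a uniformly random label in $\{1,\dots,k+1\}$. By Chernoff's inequality, with high probability the sum of $h_v$ over the terminals is at most $4\alpha^{-16}k$ for every $v$.

Fix a bipartition of $H$ with at least $n\delta/4$ crossing edges, and two labels $i\ne j$. The expected number $\lambda$ of crossing edges with label $i$ on the left and $j$ on the right is at least $\alpha^4$. The expected number of ordered pairs of such edges with a common end is at most $\lambda\cdot2\alpha k\cdot\alpha^{-27}/(k+1)\le\lambda$. By Janson's inequality, there is no such edge with probability at most $e^{-\lambda/2}$. So we may fix terminals for which the bound on $h_v$ holds and any two labels are joined by an edge.

Order the terminals cyclically by label. We link consecutive terminals $x,y$ one pair at a time. Let $W$ consist of the terminals and of the vertices of the earlier paths. We stop if some vertex has more than $\delta/(20\tau)$ neighbors in $W$. Otherwise, take a walk of length $2\tau$ from $x$, conditioned to end at $y$. By~\eqref{eq:mix} and reversibility, the laws of its first half and of its reversed second half are at most three times the laws of unconditioned walks from $x$ and from $y$. So with probability at least $1-6/20$, neither of them moves along an edge to a vertex of $W$. Condition on this event too. The walk then contains an $x$--$y$ path with interior outside $W$, which we use.

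Whatever happened before, this path meets $N(v)$ with probability at most $6(h_v(x)+h_v(y))$. These bounds add up to at most $48\alpha^{-16}k$. So with high probability, each $N(v)$ meets at most $100\alpha^{-16}k$ paths. Then each vertex has $O(\alpha^{-9}k)<\delta/(20\tau)$ neighbors in $W$ throughout, and we never stop early. The resulting cycle yields $K_{k+1}$ as a cyclic minor, a contradiction.
\end{proof}

\section{Dense cyclic minors}\label{sec:main}

Set $s=k^{1/100000}$, $f=k/s$ and $n_0=s^{420}k$. Note that $s^{1000}=k^{0.01}$. From here on, we assume for a contradiction that $G$ has minimum degree at least $k$ and no cyclic minor of minimum degree at least $k-7f$. Since $7f\le k^{1-c}$, this will prove Theorem~\ref{th:main}. After deleting edges, we may assume that every edge has an end of degree exactly $k$.

\subsection*{Spots and weights}

A vertex is \emph{large} if its degree exceeds $s^6k$. All neighbors of a large vertex have degree $k$. In the graph induced by the non-large vertices, take a maximal collection of edge-disjoint $(k/s^{14})$-connected subgraphs with at most $n_0$ vertices each. We call them \emph{spots}, after the dense spots of~\cite{LKS}, and we call the remaining edges of that graph \emph{loose}. Every vertex is in at most $s^{20}$ spots. By Lemma~\ref{l:spot} with $\alpha=s^7$, every graph formed by loose edges has average degree less than $k/s^7$. We may therefore orient the loose edges with all out-degrees at most $k/s^7$.

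Let $T$ consist of the large vertices and of the vertices incident with at least $f$ loose edges. Let $G'$ be the graph $G-T$ without its loose edges. For a weight function $w$ on edges, $w(v)$ is the total weight of the edges at $v$.

\begin{lemma}\label{l:lp}
There are $w\colon E(G')\to[0,1]$ and a partition $V(G')=B\cup R\cup Y$ such that:
\begin{itemize}
\item $w(v)\le f$ for all $v$, with equality on $B\cup R$;
\item every edge of positive weight with an end in $B$ has its other end in $Y$;
\item every vertex of $R\cup Y$ has at most $f$ neighbors in $Y$ in the graph $G'$.
\end{itemize}
\end{lemma}

\begin{proof}
Maximize the total weight subject to $w(v)\le f$ and $0\le w(e)\le1$. Take an optimal dual solution: nonnegative numbers $y_v$ and $z_e$ with $y_u+y_v+z_{uv}\ge1$ for all edges $uv$. Let $B$, $R$ and $Y$ be the sets where $y_v$ is greater than, equal to and less than $1/2$. By complementary slackness, $y_v>0$ implies $w(v)=f$, and $w(uv)>0$ implies $y_u+y_v\le1$. An edge $e$ from $R\cup Y$ to $Y$ has $z_e>0$, and so has weight~$1$.
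\end{proof}

For each $u\in R\cup Y$ we can thus fix a set $N_u$ of $k-2f$ vertices outside $Y$, joined to $u$ by edges that are not loose. There is an injection $\mu\colon Y\to V(G)\setminus Y$ with $\mu(y)\in N_y$. Indeed, if Hall's condition failed, Corollary~\ref{c:bip} would give a cyclic minor of minimum degree at least $k-2f-1$. Extend $\mu$ by setting $\mu(z)=z$ for $z\notin Y$.

For a spot $\sigma$, let $r_\sigma$ be its number of vertices in $R\cup Y$. The spot is \emph{rich} if $r_\sigma\ge k^{0.9}$. Let $A$ be the set of vertices of $G'$ that lie in a rich spot. The \emph{home} of $v\in A$ is a fixed spot $\sigma$ containing $v$ with $r_\sigma$ maximum. A vertex of $B\cup R$ has at least $f$ edges of positive weight, all leading to $R\cup Y$. So it belongs to $A$, and its home $\sigma$ satisfies $r_\sigma\ge k/s^{21}$. We now reset $w$ to $0$ on the edges of the spots that are not rich. Then
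\begin{equation}\label{eq:w}
w(v)\ge f-s^{20}k^{0.9}\qquad\text{for all }v\in B\cup R.
\end{equation}

\subsection*{Colors and families}

A \emph{hub} is a vertex with at least $k^2$ neighbors in $A$. Hubs are large, so their neighbors have degree $k$. By Hall's theorem, we can give the hubs pairwise disjoint sets of $k$ \emph{private neighbors} in $A$.

\begin{lemma}\label{l:child}
One can give each non-hub vertex of $T$ a set of $s^5$ non-large neighbors, its \emph{children}, so that these sets are disjoint and $\mu$ is injective on their union.
\end{lemma}

\begin{proof}
Each such vertex spreads a mass $s^5$ evenly: over all its neighbors if it is large, and otherwise over its in-neighbors along loose edges, of which there are at least $f/2$. A vertex receives at most $k\cdot s^5/(s^6k)+(k/s^7)\cdot2s^5/f=3/s$. Each fiber of $\mu$ has at most two vertices, so it receives at most~$1$. Hall's theorem applies.
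\end{proof}

Note that $A\ne\emptyset$. Otherwise there is no hub and $V(G)=T\cup Y$. Lemma~\ref{l:child} then gives $s^5|T|\le|T|$, so $V(G)=Y$, contrary to the existence of $\mu$.

If $z$ is a child of $v$ and $\mu(z)\neq v$, the path $vz$ (for $z\notin Y$) or $vz\mu(z)$ (for $z\in Y$) is a \emph{branch} of $v$. Its \emph{tip} is $\mu(z)$, and $v$ is the \emph{parent} of this tip. The sets $\{z,\mu(z)\}$ of distinct branches are disjoint. In particular every vertex is the tip of at most one branch.

For $u\in A\setminus B$, define a set $D_u$ as follows. From each hub in $N_u$, pass repeatedly to the parent. If this reaches another vertex of $N_u$, stop at the first such vertex, and put in $D_u$ its child on the last branch traversed. Then $|D_u|\le k$. Since parents are not hubs, every vertex is in fewer than $k^2$ sets $D_u$.

Color each non-hub vertex independently with color $i\in\{0,\dots,4\}$ with probability $p_i$, where
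\[
p_1=k^{-1/2},\qquad p_2=s^{-2},\qquad p_3=p_4=s^{-1},\qquad p_0=1-p_1-p_2-p_3-p_4.
\]
A vertex of color $4$ also chooses a uniformly random $j\le s^{20}$. It enters the \emph{reservoir} $Z_\sigma$ of the $j$th spot $\sigma$ containing it, if there is one. The reservoirs are thus disjoint. A branch is \emph{open} if its child has color $2$ and its tip is a hub or has color $2$.

\begin{lemma}\label{l:color}
These choices can be made so that the following hold.
\begin{itemize}
\item[(a)] For $u\in A\setminus B$, at most $3f$ vertices of $N_u$ have a nonzero color, and at most $f$ vertices of $D_u$ have color~$2$.
\item[(b)] Each hub has three private neighbors of color $1$. Each other vertex of $T$ has three open branches.
\item[(c)] For $v\in A$ and each $i$, the weight of the edges from $v$ to vertices of color $i$ is within $k^{0.6}$ of $p_iw(v)$.
\item[(d)] Each rich spot $\sigma$ has at most $k^{0.6}$ vertices of color $1$, and $|Z_\sigma\cap(R\cup Y)|\ge r_\sigma/s^{22}$.
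\item[(e)] If $\sigma$ is rich and $|W|\le k^{0.99}$, then any two vertices of $\sigma$ are joined by a path with at most $s^{480}$ vertices and interior in $Z_\sigma\setminus W$.
\end{itemize}
\end{lemma}

\begin{proof}
Each instance of a condition depends on at most $k^2$ vertices, and each colored vertex affects $O(k^2)$ instances. By the local lemma, it suffices that each instance fails with probability at most $e^{-s/10}$. For (a)--(d) this follows from the inequalities of Chernoff and Hoeffding. The weakest case is the number of open branches, whose mean is at least $s-1$.

For (e), we use a theorem of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK}: if the vertices of a $\kappa$-connected $n$-vertex graph are kept independently with probability $p$, and $\kappa p^2/\log n$ exceeds an absolute constant, then with high probability they induce an $\Omega(\kappa p^2)$-connected graph. Put $\kappa'=k/s^{59}$. With probability at least $1/2$, a sample of $\sigma$ with $p=s^{-22}$ therefore induces a $\kappa'$-connected graph and contains $\kappa'$ neighbors of each vertex of $\sigma$. The set $Z_\sigma$ is a sample with $p=s^{-21}$, so it can be coupled to contain $s$ independent samples with $p=s^{-22}$. With probability at least $1-2^{-s}$, one of them has both properties. After removing $W$ and the two given vertices, it is $(\kappa'/2)$-connected and contains a neighbor of each. By Menger's theorem, it contains a path between these neighbors with at most $2n_0/\kappa'=2s^{479}$ inner vertices.
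\end{proof}

Fix such choices. A vertex is \emph{needed} if it is a hub, or if it has color $0$ and is not in $Y$. Only needed neighbors will be counted in the final degrees.

A \emph{root} is a vertex of $T$ of color $0$. From each root, start along three open branches. Whenever the current tip is a non-hub vertex of $T$, continue along one of its open branches. Every vertex is the tip of at most one branch, and no root is the tip of an open branch. So we obtain paths that meet only at common roots. Each ends at a hub or at a vertex of $B\cup R$ of color $2$. Finally, attach to every hub three private neighbors of color $1$.

The components of the resulting forest are the \emph{families}. A family has at most nine leaves, all in $A$. Its needed vertices are exactly its vertices of degree at least $3$: at most one root and at most three hubs. Every needed vertex of $T$ is in a family. A family \emph{clashes} with $u\in A\setminus B$ if its root and one of its hubs both lie in $N_u$. It then contains a vertex of $D_u$ of color $2$, so
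\begin{equation}\label{eq:clash}
\text{at most $f$ families clash with $u$.}
\end{equation}

A \emph{single} is a vertex of $A$ of color $0$, $3$ or $4$. Singles lie in no family, and every needed vertex outside $T$ is a single. A \emph{witness} is a single in $R\cup Y$. Each arc of our cyclic minor will get its degree from one witness.

\subsection*{A linear forest}

We now cover the needed vertices with few paths. The use of random layers is familiar from work on linear arboricity, see~\cite{FFJ}.

\begin{lemma}\label{l:forest}
There is a union $F$ of disjoint paths that contains all needed vertices and consists of a cover of each family, some singles of colors $0$ and $3$, and some edges of positive weight, called \emph{joins}. Moreover:
\begin{itemize}
\item each join links two singles of color $0$, or a leaf of color $2$ and a single of color $3$;
\item each rich spot $\sigma$ is the home of at most $r_\sigma k^{-0.05}$ ends of paths of $F$.
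\end{itemize}
\end{lemma}

\begin{proof}
Fix a cover of each family. The \emph{pieces} are the paths of these covers and the singles of colors $0$ and $3$. The paths of covers and the needed singles are \emph{mandatory}. Set $w'(e)=w(e)/(p_0f)$ if $e$ links two singles of color $0$, and $w'(e)=w(e)/(p_3f)$ if $e$ links a single of color $3$ to an end of a piece that has color $2$. Set $w'(e)=0$ otherwise. For an end $v$ of a piece, put $\theta(v)=w'(v)/2$ if $v$ has color $3$, and $\theta(v)=w'(v)$ otherwise. Let $L=k^{0.2}$. By Lemma~\ref{l:color}(c), $\theta(v)\le1+1/L$. By~\eqref{eq:w}, also $\theta(v)\ge1-2s^{21}k^{-0.1}$ when $v\in B\cup R$ has color $0$ or $2$.

Give each piece, independently and uniformly, a direction and a layer in $\{1,\dots,L\}$. Send a flow of $Lw'(e)$ along each edge $e$ that goes from the last vertex of a piece to the first vertex of a piece in the next layer. Consider a piece outside layers $1$ and $L$. The expected flow leaving its last vertex $v$ is $\theta(v)$, and likewise for the flow entering its first vertex. Since $w'(e)\le s^2/k$ and $w'(v)\le2$, Hoeffding's inequality bounds the probability of a deviation above $1/L$ by $2\exp(-k/(L^4s^2))$. By the local lemma, we may assume that no such deviation occurs, and that at most $5n_0/L$ vertices of each rich spot are ends of pieces in layers $1$ and $L$. Divide the flow by $1+2/L$, so that all inflows and outflows are at most $1$.

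Regard each piece as an arc of a network. It carries flow $1$ if it is mandatory, and the larger of its inflow and outflow otherwise. Supply the missing inflow from a source, through a node $\sigma^-$ for the home $\sigma$ of the first vertex. Send the missing outflow to a sink, through a node $\sigma^+$ for the home $\sigma$ of the last vertex. The amount missing at an end $v$ is at most $1$ if $v$ has color $1$ or its piece is in layer $1$ or $L$. In all other cases, it is $O(1/L)$ if the piece is not mandatory. If the piece is mandatory, then $v\in B\cup R$ and it is at most $3s^{21}k^{-0.1}$.

So the flow through $\sigma^-$ and $\sigma^+$ is $O(n_0/L)\le k^{0.81}$, plus at most $6n_0s^{21}k^{-0.1}\le k^{0.91}$ if $\sigma$ is the home of a vertex of $B\cup R$. We always have $r_\sigma k^{-0.05}\ge k^{0.85}$, and in the latter case $r_\sigma k^{-0.05}\ge k^{0.94}$. Round the flow to an integral one. The network is acyclic, so the pieces and edges carrying flow form the required paths.
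\end{proof}

\subsection*{Classes}

A \emph{unit} is a family or a single. The \emph{anchors} of a family are its leaves, and a single is its own anchor. The \emph{footprint} of a unit consists of its anchors and of the vertices linked to them by joins. A footprint has at most $18$ vertices, and each vertex is in at most three footprints. Split the vertex set of each spot into $k^{0.8}$ \emph{groups} of size at most $2s^{420}k^{0.2}$. A unit \emph{uses} the groups that meet its footprint. It uses at least one and at most $18s^{20}$ groups.

A \emph{connector} between distinct rich spots $\sigma$ and $\sigma'$ is a tree $\Theta$ in $G$, with specified vertices $a$ in $\sigma$ and $b$ in $\sigma'$, of one of two kinds.
\begin{itemize}
\item $\Theta$ is a path with ends $a$ and $b$, formed by one or two singles. Its \emph{states} are $\{\Theta\}$ and $\emptyset$.
\item $\Theta$ is a family, possibly with one extra edge from a needed vertex to a single, and $a$ and $b$ are distinct leaves of $\Theta$. Its \emph{states} are its covers.
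\end{itemize}
Each end of a path in a state is \emph{assigned} to a spot: the end $a$ to $\sigma$, the end $b$ to $\sigma'$, and any other end to its home. By Lemma~\ref{l:cover}, every connector has a state containing a path with ends assigned to $\sigma$ and $\sigma'$. It also has two states in which the numbers of ends assigned to a spot differ in parity exactly for $\sigma$ and $\sigma'$.

A connector consists of at most two units, and it uses the groups that they use. Apply Lemma~\ref{l:pack} to the multigraph of rich spots and connectors, with the groups as resources. We obtain $\nu\ge1$ classes of rich spots and a set $\mathcal X$ of at most $144s^{20}\nu$ groups. The connectors of the spanning trees are \emph{chosen}. They use disjoint sets of groups, so they are disjoint and
\begin{equation}\label{eq:few}
\text{each spot meets the footprints of at most $2k^{0.8}$ units of chosen connectors.}
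\end{equation}
A unit is \emph{deleted} if it uses a group of $\mathcal X$. There are at most $6s^{420}k^{0.2}|\mathcal X|\le k^{0.21}\nu$ deleted units, and none is in a chosen connector.

\begin{lemma}\label{l:class}
All rich spots containing an anchor of a given undeleted unit lie in one class, called the class of the unit. Two undeleted units have the same class if a join links them, or if one is a single adjacent to a needed vertex of the other.
\end{lemma}

\begin{proof}
A connector made of undeleted units avoids $\mathcal X$, so it lies inside a class. Connectors made of one unit give the first claim. The claim on joins follows, since each join is an edge of a rich spot. Connectors made of two units give the last claim.
\end{proof}

Set $t=k^{0.3}$. A class is \emph{good} if its spots meet the footprints of at most $t$ deleted units. Since $18s^{20}k^{0.21}\nu\le t\nu/2$, at least $\nu/2$ classes are good. Let $X$ be the set of needed vertices of deleted units, so $|X|\le4k^{0.21}\nu\le t\nu/2$. For a good class $K$, let $W_K$ be the set of undeleted witnesses of class $K$ that are in no chosen connector. By Lemma~\ref{l:color}(d) and~\eqref{eq:few},
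\begin{equation}\label{eq:wit}
|W_K\cap Z_\sigma|\ge r_\sigma/s^{22}-t-2k^{0.8}\ge r_\sigma/s^{23}\qquad\text{for every spot }\sigma\in K.
\end{equation}

\subsection*{The cycle and its arcs}

Apply Lemma~\ref{l:rot} to the edges of $G$ between $X$ and the sets $W_K$. In outcome~(a), let $\mathcal Q=\emptyset$ and call one class given by (a) \emph{visited}. In outcome~(b), the ends of the cherries of $\mathcal Q$ are the \emph{ports}, and their classes are \emph{visited}. Each class has an even number of ports, at most $2t$.

A unit is \emph{released} if it is deleted, is in a chosen connector, or is a port. Remove the released units from $F$. By Lemma~\ref{l:class}, each remaining path stays in one class. Let $\mathcal P$ consist of the remaining paths in visited classes, the cherries of $\mathcal Q$, and the paths of one state of each chosen connector in a visited class. These paths are disjoint. The ends of paths of the first two kinds are assigned to their homes. Each path of $\mathcal P$ thus becomes an edge of a multigraph $M$, possibly with loops, on the spots of the visited classes.

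\begin{lemma}\label{l:euler}
The states can be chosen so that $M$ is connected and all its degrees are even.
\end{lemma}

\begin{proof}
For each connector in the first tree of a visited class, take a state that links its two spots. Since $\mathcal Q$ is empty or has an arrangement, $M$ is then connected. For each connector in the second tree, take one of its two states of different parities. Only cherries can leave a class, and each class has an even number of ports. So each class has an even number of spots of odd degree. Some set of edges of its second tree has odd degree exactly at these spots. Switch the states of these connectors.
\end{proof}

Fix such states and an Euler tour of $M$. In outcome~(b), the tour induces an arrangement of $\mathcal Q$. Lemma~\ref{l:rot} then gives active classes $K$, each with at most $3t$ \emph{exceptional} vertices in $W_K$. In outcome~(a), the visited class $K$ is active, and the vertices of $W_K$ with a neighbor in $X$ are exceptional. A witness is \emph{reliable} if it belongs to $W_K$ for an active $K$ and is neither exceptional nor a port. Reliable witnesses exist by~\eqref{eq:wit}.

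For a reliable witness $u$, let $N'_u$ be the set of needed vertices of $N_u$, except for the roots of the families that clash with $u$, the ports, and the singles of chosen connectors.

\begin{lemma}\label{l:count}
We have $|N'_u|\ge k-6f-k^{0.9}$. Every vertex of $N'_u$ lies on a path of $\mathcal P$, and is the center of a cherry of $\mathcal Q$ or belongs to an undeleted unit in the class of $u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:color}(a), $N_u$ has at least $k-5f$ needed vertices. Those in $X$ are centers of cherries of $\mathcal Q$, since $u$ is not exceptional. The others are in the class of $u$ by Lemma~\ref{l:class}, so at most $2t$ of them are ports. By~\eqref{eq:clash}, we remove at most $f$ roots. Each single of $N_u$ shares a spot with $u$, so by~\eqref{eq:few} we remove at most $2s^{20}k^{0.8}$ singles of chosen connectors. This gives the bound. Finally, needed singles that are not released remain in $F$, and the needed vertices of a family lie in its cover in $F$ and in every state of a connector containing it.
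\end{proof}

\begin{lemma}\label{l:cycle}
Some cycle $C$ of $G$ traverses the paths of $\mathcal P$ in the order and direction of the Euler tour. Each passage of the tour through a spot $\sigma$ becomes a path of $C$ with interior in $Z_\sigma$, called a \emph{link}. If the class of $\sigma$ is active, the interior of this link contains at least two reliable witnesses.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:count}, the paths of $\mathcal P$ have at least three vertices in total. Fix a spot $\sigma$ of $M$. An end assigned to $\sigma$ was already an end in $F$ with home $\sigma$, or lies in the footprint of a released unit. If this unit is a port, it is in the class of $\sigma$ by Lemma~\ref{l:class}. That class is good, so by Lemma~\ref{l:forest} and~\eqref{eq:few} the degree of $\sigma$ in $M$ is at most
\[
r_\sigma k^{-0.05}+36(t+2k^{0.8}+2t)\le2r_\sigma k^{-0.05}.
\]
The vertices of $Z_\sigma$ on paths of $\mathcal P$ are ports or singles of chosen connectors. There are at most $2t+2k^{0.8}$ of them, and none is reliable. If the class of $\sigma$ is active, \eqref{eq:wit} allows us to reserve two reliable witnesses of $Z_\sigma$ for each passage.

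Now build each link from at most three paths given by Lemma~\ref{l:color}(e), avoiding the vertices of $Z_\sigma$ that are already used or reserved. There are always $O(n_0k^{-0.05}s^{480})\le k^{0.99}$ such vertices. Distinct spots have disjoint reservoirs, so we obtain a cycle.
\end{proof}

\begin{lemma}\label{l:arcs}
$C$ can be partitioned into arcs so that each is adjacent to at least $k-7f$ others.
\end{lemma}

\begin{proof}
Cut $C$ just after each reliable witness, and then make the following adjustment. Consider a path of a cover, in $F$ or in a state, that lies on $C$ in an active class and contains two hubs. Each of its ends is a leaf of color $1$ or a released single, so it has no join. Hence it is a member of $\mathcal P$ and is preceded by a link. Move the cut that follows the last reliable witness in the interior of this link to just after the first hub. Every arc still contains a reliable witness. Every link in an active class still contains a cut, and the interior of a link contains no needed vertex.

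Let $u$ be a reliable witness, of class $K$. For the analysis only, add a cut after each exceptional vertex of $W_K$ on $C$. Now each unreleased witness of class $K$ on a path of $\mathcal P$ is followed by a cut. We claim that after each $z\in N'_u$, a cut occurs before the next vertex of $N'_u$ along $C$.
\begin{itemize}
\item Suppose that $z\in X$. After $z$, the cycle passes through inactive classes and the rest of the run of $z$. It then reaches a port of an active class, followed by a link. Since $u$ has no other neighbor in this run, no vertex of $N'_u$ is met before the cut in that link.
\item Suppose that $z\in R\setminus X$. Then $z$ is an unreleased witness of class $K$, so a cut follows it.
\item Suppose that $z\in B\setminus X$. Then $z$ is followed by a link or by a join. By Lemma~\ref{l:lp}, a join leads to a vertex of $Y$. This is an unreleased witness of class $K$ that is not needed.
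\item Suppose that $z\in T\setminus X$, so $z$ lies on a path of a cover. If the next vertex of $N'_u$ comes later on the same path, then both are hubs, because the roots of clashing families were removed. A moved cut then separates them. Otherwise, the path is followed by a link, or by a join from a leaf in $B\cup R$ to a single of color $3$. By Lemma~\ref{l:lp}, this single is in $R\cup Y$, so it is again an unreleased witness of class $K$ that is not needed.
\end{itemize}
This proves the claim. Removing the at most $3t$ added cuts, we see that $u$ has neighbors in at least $|N'_u|-3t$ arcs. By Lemma~\ref{l:count}, the arc of $u$ is adjacent to at least $k-6f-k^{0.9}-3t-1\ge k-7f$ others.
\end{proof}

Lemma~\ref{l:arcs} contradicts the choice of $G$, and Theorem~\ref{th:main} follows.

\section{Concluding remarks and open problems}\label{sec:open}

Let $g(k)$ be the largest integer such that every graph of minimum degree at least $k$ has a cyclic minor of minimum degree at least $g(k)$. For large $k$, Theorems~\ref{th:main} and~\ref{th:exact} give
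\[
k-k^{1-c}\le g(k)\le k-1.
\]
We were unable to close this gap. Our proof gives up every neighbor with a nonzero color, and the reservoirs must be large enough to stay connected. A bounded loss therefore seems to require a different idea.

\begin{ques}
Is $g(k)=k-1$ for every $k\ge5$? Is $k-g(k)$ at least bounded?
\end{ques}

The bound of~\cite{DMTT} and Theorem~\ref{th:exact} give $g(5)=4$, so the first open case is $k=6$. Theorem~\ref{th:main} says nothing about such small values.

In~\cite{DMTT}, a single cycle has both a dense cyclic minor and the property from~\cite{GKR}. It is natural to ask for the same here.

\begin{ques}
Can the cycle in Theorem~\ref{th:main} be chosen so that $k+1$ of its vertices have at least $k$ neighbors on it?
\end{ques}

\end{document}
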